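# A short proof of the Bazaikin–Galaev–Gumenyuk theorem on Reeb foliations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bazaikin, Galaev and Gumenyuk proved that the Godbillon–Vey–Losik class of the Reeb foliation with holonomy field $-e^{-1/|x|^\alpha}\partial_x$ vanishes on the solid torus exactly when $\alpha$ is an integer, and on the sphere exactly when $\alpha$ is an even integer. We prove both statements at once. Necessity follows from a limit along a line, and sufficiency from a two-term formula for a primitive. An appendix extends the method to arbitrary Reeb foliations.

## 1. Introduction

The Godbillon–Vey–Losik (GVL) class refines the Godbillon–Vey class of a codimension-one foliation. It comes from Losik's theory of leaf spaces [4]; see also [2]. For $\alpha>0$ put
$$V(x)=-e^{-1/|x|^\alpha},\qquad V(0)=0. \tag{1}$$
Let $\mathcal R_\alpha^+$ and $\mathcal R_\alpha$ be the Reeb foliations of the solid torus and of $S^3$ determined by this field, as recalled in Section 2.

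**Theorem 1** (Bazaikin–Galaev–Gumenyuk [1]). *The GVL class of $\mathcal R_\alpha^+$ is trivial if and only if $\alpha$ is an integer. The GVL class of $\mathcal R_\alpha$ is trivial if and only if $\alpha$ is an even integer.*

The only proof I know of is the original one; the papers [2, 3] quote the result from [1]. That proof has four parts.

- For non-integer $\alpha$, it writes $\alpha=n+\beta$, expands a system of partial differential equations, and repeatedly extracts factors of $x$ from the unknowns.
- For odd $\alpha$, it repeats this with a second system on $x<0$.
- For integer $\alpha$, it substitutes two piecewise defined potentials into a family of solutions, estimates the cut-off region, and computes the three components of the solution.
- For even $\alpha$, it extends that solution by reflection.

**What is new.** Two short arguments replace these four parts. Each treats the solid torus and the sphere together.

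1. If the class is trivial, a limit along the $x$-axis gives a smooth function asymptotic to $V/V'=x|x|^\alpha/\alpha$. Taylor's formula then yields both integrality and parity, with no induction (Section 3).
2. Conversely, we write down a two-term form which is visibly an invariant primitive for $x\ne0$. Only one of its coefficients can be singular at $x=0$, and one line shows that it is not (Section 4).

From [1] I keep the averaging step, the resulting commutation equation, and the idea of building a primitive from the first integrals $u,s$ below. All of these are derived here. Sections 2–4 are the complete proof of Theorem 1.

The appendix is not used in that proof. It shows that for an arbitrary Reeb foliation the class is trivial if and only if $V/V'$ is smooth at $0$. This criterion appears to be new.

## 2. Definitions

We use the setting of [1, §§1–3]. Put $I=[0,\infty)$ for the solid torus and $I=\mathbb R$ for the sphere. Smooth means $C^\infty$, up to the boundary if there is one.

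Near the compact leaf $\{x=0\}$, in coordinates $(x,\theta_1,\theta_2)\in I\times(\mathbb R/\mathbb Z)^2$, the foliation is given by $dx=V\,d\theta_1$ for $x\ge0$ and by $dx=-V\,d\theta_2$ for $x\le0$. The non-compact leaves are capped off by meridian discs.

Let $\varphi_\tau$ be the flow of $V\partial_x$ on $I$. The leaf space is $I/G$, where the holonomy group $G$ is generated by the maps that equal $\varphi_1$ on one component of $I\setminus\{0\}$ and the identity elsewhere. In particular $\varphi_1\in G$.

The second order frame bundle of $I$ modulo $\mathrm O_1$ is $E=I\times\mathbb R^2$, with coordinates $(x,y,z)$. A local diffeomorphism $f$ of the line lifts to
$$\tilde f(x,y,z)=\Big(f(x),\ \ y+\ln|f'(x)|,\ \ \frac{z}{f'(x)}+\frac{f''(x)}{f'(x)^2}\Big). \tag{2}$$
Lifting respects composition. Every lift has Jacobian $1$, so it preserves
$$\Omega=dx\wedge dy\wedge dz.$$
The GVL class is the class of $-\Omega$ in the complex of $G$-invariant forms on $E$. Thus *it is trivial exactly when $\Omega=d\omega$ for a smooth $G$-invariant $2$-form $\omega$ on $E$.*

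For $x\neq0$ we write
$$p=\frac{V'}{V}=\frac{\alpha}{x|x|^\alpha}.$$

## 3. Necessity

Let $\omega$ be a smooth invariant primitive of $\Omega$. Differentiating (2) shows that the flow $\tilde\varphi_\tau$ is generated by
$$U=V\partial_x+V'\partial_y+(V''-zV')\partial_z .$$
The average $\bar\omega=\int_0^1\tilde\varphi_\tau^*\omega\,d\tau$ satisfies $d\bar\omega=\Omega$ and $L_U\bar\omega=\tilde\varphi_1^*\omega-\omega=0$. Write $\bar\omega=\iota_W\Omega$ with $W=A\partial_x+B\partial_y+C\partial_z$. Since $L_U\Omega=0$, these two equations say that
$$A_x+B_y+C_z=1,\qquad [U,W]=0.$$

From now on, evaluate $A,B,C$ and their partial derivatives on the axis $y=z=0$, so that they become smooth functions of $x\in I$. There the last two components of $[U,W]=0$ read
$$(A-B_z)\,V''=B_yV'+B_xV, \tag{3}$$
$$A\,V'''=C_zV''+(C+C_y)V'+C_xV. \tag{4}$$

Let $x\to0$ in $I$. Then $xp\to\infty$, and so $p'=O(p/x)=o(p^2)$ and $p''=O(p/x^2)=o(p^3)$. Hence
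$$V'=pV,\qquad V''=(p^2+p')V\sim p^2V,\qquad V'''=(p^3+3pp'+p'')V\sim p^3V.$$
Dividing (3) by $V'$ and (4) by $V''$, we get
$$p\,(A-B_z)\to B_y(0),\qquad p\,A\to C_z(0).$$
The second limit gives $A/x=pA/(xp)\to0$, so $A_x(0)=0$. The sum of the two limits is therefore $1$. In other words, the smooth function $H=2A-B_z$ satisfies
$$H(x)\sim\frac1p=\frac{x|x|^\alpha}{\alpha}\qquad(x\to0\text{ in }I).$$

In particular $H$ is not flat at $0$. By Taylor's formula, $H(x)\sim\kappa x^m$ for an integer $m$ and some $\kappa\ne0$. Comparing for $x>0$ gives $\kappa=1/\alpha$ and $\alpha=m-1$, so $\alpha$ is an integer. If $I=\mathbb R$, comparing signs for $x<0$ shows that $m$ is odd, so $\alpha$ is even. ∎

## 4. Sufficiency

**Invariant primitives for $x\neq0$.** On each component of $I\setminus\{0\}$ choose a coordinate $t$ with $dt=dx/V$. By (2), it lifts to the coordinates
$$t,\qquad u=y-\ln|V|,\qquad s=zV-V'.$$
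In these coordinates $\Omega=dt\wedge du\wedge ds$, and $G$ acts by translating $t$ and fixing $u$ and $s$. So
$$s\,dt\wedge du=(z-p)\,dx\wedge dy$$
is an invariant primitive of $\Omega$ on $\{x\ne0\}$. The function $v=e^us=e^y(p-z)$ is also invariant. Hence, for any smooth $g,\ell:\mathbb R\to\mathbb R$, the form
$$\boxed{\ \omega=(z-p)\,dx\wedge dy+g(u)\,d\ell(v)\wedge du\ } \tag{5}$$
is an invariant primitive of $\Omega$ on $\{x\neq 0\}$, because its second term is closed and invariant.

**Extension to $x=0$.** Suppose that $\alpha$ is an integer, and that it is even if $I=\mathbb R$. Then $|x|^\alpha=x^\alpha$ on $I$, so $u=y+x^{-\alpha}$, and $h=1/p=x^{\alpha+1}/\alpha$ is smooth on $I$. Put $c=(\alpha+1)/\alpha$ and choose $g,\ell$ with
$$g(\lambda)=1+\frac c\lambda,\qquad \ell(\lambda)=\ln|\lambda|\qquad\text{for }|\lambda|\ge1 .$$

Work in a small neighbourhood of an arbitrary point $(0,y_0,z_0)$. There $u>1$ and $|v|>1$ for $x\neq0$, so
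$$\ell(v)=y+\ln|p|+\ln(1-zh).$$
Since $du=dy-p\,dx$ and $hp=1$, we obtain
$$d\ell(v)\wedge du=\Big(p+\frac{p'}p\Big)dx\wedge dy+\Big[d\ln(1-zh)\wedge dy+\frac{dz\wedge dx}{1-zh}\Big].$$
The form in square brackets is smooth at $x=0$, and so is $g(u)=1+cx^\alpha/(1+yx^\alpha)$. Therefore
$$\omega=R\,dx\wedge dy+(\text{a smooth form}),\qquad R=g(u)\Big(p+\frac{p'}p\Big)-p. \tag{6}$$
Finally, $cp=(\alpha+1)(u-y)/x$ and $p'/p=-(\alpha+1)/x$, so
$$R=\frac{\alpha+1}{xu}\big((u-y)-(u+c)\big)=-\frac{(\alpha+1)(y+c)\,x^{\alpha-1}}{1+yx^\alpha}.$$
This is smooth as well. Thus $\omega$ extends smoothly to $E$. By continuity, the extension is $G$-invariant and satisfies $d\omega=\Omega$.

This completes the proof of Theorem 1. ∎

## Appendix. Arbitrary Reeb foliations

Replace (1) by any bounded smooth function $V$ on $I$ that is flat at $0$ and negative elsewhere. The construction in Section 2 then gives the leaf spaces of all the Reeb foliations of [1, §2]. We keep the notation $p=V'/V$.

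**Theorem 2.** *The GVL class is trivial if and only if $V=hV'$ on a neighbourhood of $0$ in $I$, for some smooth function $h$.*

For example, on the solid torus the class is trivial for the germ $V=-\exp(-e^{1/x})$, where $h=x^2e^{-1/x}$. It is non-trivial for the germ $V=-\exp(-1/x+\sqrt x)$, although this field is asymptotic to (1) with $\alpha=1$.

To pass from asymptotics to smoothness we need a lemma. Part (b) is a variant of the classical smoothness of the centre manifold of a saddle-node.

**Lemma.** *Suppose that $aV^{(n)}=\sum_{j<n}b_jV^{(j)}$ near $0$ in $I$, with smooth coefficients and $n\ge1$.*

(a) *Then $a(0)=a'(0)=0$.*

(b) *If $n\ge2$ and $b_{n-1}(0)\ne0$, then the ratios $r_j=V^{(j)}/V^{(n-1)}$, $0\le j\le n-2$, are defined for small $x\neq0$ and extend smoothly to $0$.*

*Proof.* (a) Otherwise there are $K>0$ and $0<\varepsilon<1$ such that $x|V^{(n)}|\le K\max_{j<n}|V^{(j)}|$ on $(0,\varepsilon]$. Since $V$ is flat and non-zero, the number $M=\sup_{(0,\varepsilon]}x^{-K}|V^{(n)}|$ is finite and positive. Integration gives $|V^{(j)}|\le Mx^{K+1}/(K+1)$ for $j<n$. Hence $M\le KM/(K+1)$, a contradiction.

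(b) Normalize $b_{n-1}=1$, put $w=V^{(n-1)}$, and first consider small $x>0$. Let $\mu(x)=\max_{[0,x]}|w|>0$. Then $|V^{(j)}(x)|\le x\mu(x)$ for $j\le n-2$.

If the maximum $\mu(x)$ were attained inside $(0,x)$, then $w'$ would vanish at that point, and the equation would give $\mu(x)\le O(x)\mu(x)$. This is impossible for small $x$. So $|w|=\mu$ is positive and non-decreasing, and $r=(r_0,\dots,r_{n-2})=O(x)$. Also $aw'/w=1+O(x)$, so $a>0$.

With the convention $r_{n-1}=1$, the ratios satisfy
$$a\,r_j'=a\,r_{j+1}-r_j\Big(1+\sum_{i\le n-2}b_ir_i\Big).$$
This system has the form $ar'=F(x,r)$, where $F$ is smooth and $D_rF(0,0)=-\mathrm{Id}$ by (a). Differentiating $k\ge1$ times gives
$$a\,r^{(k+1)}=\big(D_rF(x,r)-ka'\,\mathrm{Id}\big)r^{(k)}+P_k\big(x,r,\dots,r^{(k-1)}\big), \tag{7}$$
with $P_k$ smooth.

We show by induction that every derivative of $r$ is bounded as $x\to0^+$. Suppose that $r,\dots,r^{(k-1)}$ are bounded, and put $q=r^{(k)}$. The system differentiated $k-1$ times shows that $aq$ is bounded. By (7) and (a),
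$$aq'=(-\mathrm{Id}+o(1))\,q+O(1).$$
So there are $\delta,K>0$ such that, on $(0,\delta)$, we have $a'\le\frac14$, and $a(\ln|q|)'\le-\frac12$ wherever $|q|>K$.

Suppose that $|q(x_1)|>K$ for some $x_1<\delta$. As $|q|$ is decreasing wherever it exceeds $K$, we have $|q|>K$ on all of $(0,x_1]$. There $(\ln|aq|)'\le-1/(4a)$. Since $\int_0^{x_1}dx/a=\infty$, it follows that $|aq|\to\infty$ as $x\to0^+$, a contradiction. So $q$ is bounded.

Thus $r$ is smooth up to $0$ from the right. If $I=\mathbb R$, the substitution $x\mapsto-x$ gives the same from the left. On either side $r(0)=0$, and (7) gives $r^{(k)}(0)=P_k(0,r(0),\dots,r^{(k-1)}(0))$. The two Taylor series therefore agree. ∎

*Proof of Theorem 2.* Suppose that the class is trivial. The derivation of (3) and (4) did not use the formula for $V$. Part (a), applied to (4), gives $A_x(0)=0$. Hence $B_y(0)+C_z(0)=1$.

If $B_y(0)\ne0$, part (b) applied to (3) shows that $V/V'$ is smooth. Otherwise $C_z(0)=1$, and part (b) applied to (4) shows that $a=V'/V''$ is smooth. Part (b) applied to $aV''=V'$ then shows again that $V/V'$ is smooth.

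Conversely, suppose that $V=hV'$ with $h$ smooth. Then $V'\ne0$ for small $x\ne0$, and $h(0)=h'(0)=0$ by (a). Use the form (5) with the same $\ell$ as before. Choose $g$, separately for each side of $0$, so that
$$g\big(-\ln|V(x)|\big)=\frac1{1-h'(x)}$$
for small $x$ on that side. This is possible because $-\ln|V|$ maps a small one-sided punctured neighbourhood of $0$ diffeomorphically onto a half-line.

Let $\chi_\tau$ be the local flow of $h\partial_x$. Since $h(0)=0$, the function $\xi=\chi_{-y}(x)$ is defined and smooth near each point $(0,y_0,z_0)$, and it has the sign of $x$. From $hp=1$ we get $-\ln|V(\xi)|=u$. So $g(u)=1/(1-h'(\xi))$ is smooth near that point, and (6) holds.

Using $p+p'/p=(1-h')/h$ and $h(\chi_\tau(x))=\chi_\tau'(x)h(x)$, we find
$$R=g(u)\,\frac{h'(\xi)-h'(x)}{h(x)}=g(u)\int_0^{-y}h''(\chi_\tau(x))\,\chi_\tau'(x)\,d\tau .$$
This is smooth, so (5) extends to a smooth invariant primitive of $\Omega$ on $E$. ∎
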